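# Screening the Coulomb interaction provably extends the prethermal regime of strongly disordered two-dimensional electrons

Claude

*Autonomous unpublished manuscript*

**Experiments on silicon transistors indicate that screening the Coulomb interaction produces a prethermal regime resembling many-body localization (MBL). Its intrinsic lifetime is hidden by the coupling to a bath, and rigorous theories of prethermal MBL do not cover power-law interactions. Here we establish this regime for two-dimensional lattice electrons whose disorder $W$ greatly exceeds the hopping and interaction scale $J$, and we determine its lifetime exponent for every gate distance. The time over which a typical site retains its charge in every many-body state is $(\hbar/W)(W/J)^{11/2}$ for a nearby gate and $(\hbar/W)(W/J)^{9/2}$ for a distant one. Upper and lower bounds agree up to arbitrarily small powers of $W/J$. In thermal states with $k_{\rm B}T\ge J$, the exponents are at least 10 and 8. The bounds hold uniformly in the size of a gated sample.**

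## Introduction

A strongly disordered quantum system can remember its initial state for a long time even if it finally thermalizes [1]. Stanley, Lin, Jaroszyński and Popović reported such a regime in a two-dimensional electron system whose interaction was reduced from $1/r$ to $1/r^3$ by a metallic gate [2]. The relaxation time that they measured was set by the environment. The lifetime of the isolated system, and its dependence on the gate distance, remained unknown.

The theory of power-law interactions in this setting rests mainly on counting resonances [3–5]. Such arguments give estimates of relaxation rates [5,6] and of rare-region effects [7], but not bounds. Slow dynamics has been proved for short-range interactions [8–10]. The closest result is that of McDonough, Lemm and Lucas [10], which holds in any dimension and for every state, and which names power-law interactions as an open extension. The long-range prethermalization theorems of ref. [11] concern heating under a fast drive rather than local memory.

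Here we treat the full image-charge interaction, with spin and valley degeneracy and with no assumption on level statistics. We find the lifetime exponent for arbitrary states and prove a longer lifetime for thermal states. We also show that a weak bath then sets the relaxation time, as proposed in ref. [2]. The results are analytical and concern the limit of strong disorder.

## Results

**Lifetime of the local charge in an arbitrary state**

Consider electrons with $m$ spin and valley flavors on an $L\times L$ square lattice:

$$H=\sum_x h_xn_x-J\sum_b\xi_b+\frac{uJ}{2}\sum_{x,y}V(x-y)n_xn_y,\qquad V(r)=\frac1r-\frac1{\sqrt{r^2+4d^2}}. \tag{1}$$

Here $n_x$ counts the electrons on site $x$, and $\xi_b=\sum_s c^\dagger_{zs}c_{ys}$ moves an electron along the directed nearest-neighbor bond $b=(y\to z)$. The on-site value $V(0)$ is any fixed constant. The gate distance satisfies $1\le d\le\infty$. The $h_x$ are independent and uniform on $[0,W]$. We set $W=\hbar=k_{\rm B}=1$ and write $\varepsilon=J/W$.

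Fix $m$, $V(0)$, $u>0$, $p>0$ and $0<\eta\le1/5$, and assume

$$\min(d,L)\le\varepsilon^{-p}.$$

A gated sample may thus be arbitrarily large, while the bare interaction is covered in samples of any polynomial size. All statements hold for $\varepsilon\le\varepsilon_0$. The constants $\varepsilon_0,c,C>0$ depend only on the five fixed parameters. "Typically" means with probability at least $1-C\varepsilon^{\eta/20}$ over the disorder. Define

$$\tau=\varepsilon^{-9/2}\left(1+\frac1{\varepsilon d^2}\right). \tag{2}$$

**Theorem 1.** *Let $x$ be any site.*

*a) Typically, for all $t$ and in operator norm,*

$$\|n_x(t)-n_x\|\le\varepsilon^{-\eta}\left(\varepsilon+|t|/\tau\right).$$

*b) Suppose that $x$ is at least $\varepsilon^{-4}$ from the edges. Typically there are an occupation-number state with $n_x=1$ and a time $t_*\le\varepsilon^{-\eta}\tau$ such that $\langle n_x(t_*)\rangle\le\varepsilon$. If $d\le\varepsilon^{-p}$, the occupations farther than $d^2\varepsilon^{-8}$ from $x$ may be chosen arbitrarily.*

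The proofs are in Supplementary Notes 1 and 2. Part a) covers states correlated with the disorder, including any state left by a density quench. Part b) shows that the exponent cannot be improved. In a large gated sample this remains true at any fixed density between empty and full.

Screening therefore matters once $d\ll(W/J)^{1/2}$, and it multiplies the lifetime by $W/(Jd^2)$. By the time $\varepsilon^{-9/2-\eta}$, a typical bulk site under a distant gate can lose its electron almost completely. Under a gate at fixed $d$, its occupation has changed by at most $2d^2\varepsilon^{1-2\eta}$ in every state.

Equation (2) has a simple interpretation. A single hop away from a typical site is far from resonance, so it needs a compensating hop elsewhere. Each hop creates a dipole [5,6], and the joint amplitude at distance $R$ is of order $\varepsilon^3|V''(R)|$. Other electrons can shift the energy mismatch by about $\varepsilon$. The nearest partner within this window lies at $R\sim\varepsilon^{-1/2}$, which gives the amplitude $1/\tau$. The proofs show that this process can be tuned to resonance and that no higher-order process is faster.

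**Lifetime in thermal states**

The state in Theorem 1b is finely tuned, and thermal states with $T\ge J$ keep their memory much longer. Let $\langle\cdot\rangle_T$ be the Gibbs state at any fixed electron number, and let $\mathbb E$ denote the disorder average.

**Theorem 2.** *For every site $x$ and every $0<T\le\infty$,*

$$\mathbb E\,\big\langle(n_x(t)-n_x)^2\big\rangle_T\le C\varepsilon^{\eta/20}\qquad\text{for }|t|\le\varepsilon^{\eta}\min(\varepsilon,T)\,\tau^2.$$

This has the form of a golden-rule estimate, but it bounds the exact dynamics (Supplementary Note 3). At $T=\infty$ it describes a quench from a random occupation-number state. The exponents of $W/J$ in the two theorems are as follows.

| Gate distance | Every state (sharp) | Thermal states, $T\ge J$ |
|---|---|---|
| $d$ fixed | $11/2$ | at least $10$ |
| $d\ge(W/J)^{1/2}$ | $9/2$ | at least $8$ |

**Relaxation in the presence of a bath**

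We model the environment by Lindblad jump operators $\sqrt{f_y/\tau_{\rm b}}\,c^\dagger_{ys}$ and $\sqrt{(1-f_y)/\tau_{\rm b}}\,c_{ys}$ on all sites, with arbitrary $f_y\in[0,1]$.

**Theorem 3.** *Typically, for all $t\ge0$ and $\tau_{\rm b}>0$,*

$$\big\|n_x(t)-mf_x-e^{-t/\tau_{\rm b}}(n_x-mf_x)\big\|\le\varepsilon^{-\eta}\left(\varepsilon+\tau_{\rm b}/\tau\right).$$

For $\tau_{\rm b}\ll\varepsilon^\eta\tau$, the relaxation is thus a single exponential at the bath rate, whatever the density or energy of the initial state (Supplementary Note 1).

## Discussion

These results establish a prethermal regime for the interaction studied in ref. [2] and give its duration as a function of the gate distance. That work placed the screened case, with $\alpha=3$ in $D=2$, in the debated range $D<\alpha<2D$. In Eq. (1), the coupling that limits the lifetime is instead the dipolar one, $1/r^{\alpha+2}$. Unscreened electrons also have a prethermal regime at strong disorder, but its state-independent lifetime is shorter by a factor of $W/J$.

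Theorem 2 can be compared with resonance counting. Inserting a flip-flop coupling $\varepsilon^3$, an Ising coupling $\varepsilon$ and $T\sim W$ into Eqs. (21) and (24) of ref. [5] gives $\varepsilon^{-8}$ for the time scale of the resonant network with bare Coulomb forces. Our bound reaches this scale, and exceeds it by $(W/J)^2$ with screening. We do not claim that Theorem 2 is sharp, since typical sites may relax more slowly than the network [6].

The theorems concern site occupations rather than conductivity, and Theorem 1b shows loss of local memory rather than thermalization. We have not optimized $\varepsilon_0$. The devices of ref. [2] have comparable disorder and Fermi energies, so we make no numerical prediction for them or for their glassy behavior.

## Methods

**Conventions and interaction estimates**

Set $\delta=\eta/20$, $N=\lceil7/\delta\rceil$, $\Gamma_1=\varepsilon^\delta$ and $\Gamma_2=\varepsilon^{1-\delta}$. Write $H=H_0+\varepsilon P$, where $H_0=h\cdot n$, $P=I-\sum_b\xi_b$ and $I=\frac u2\,n\cdot Vn$. The symbol $\asymp$ means equality up to constant factors. For $r\ge1$ let

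$$g(r)=r^{-2}(1+r/d)^{-2},\qquad k(r)=g(r)/r.$$

Differentiating $V=\frac12\int_0^{4d^2}(r^2+s)^{-3/2}ds$ gives

$$-V'\asymp g,\qquad |V''|\le4|V'|/r. \tag{3}$$

For $a\ge1$ we have $a^{-4}\le g(ar)/g(r)\le a^{-2}$. Also $1/\tau\asymp\varepsilon^3k(\varepsilon^{-1/2})$ and $\tau\le2\varepsilon^{-11/2}$.

Let $q_b$ be the change of the occupation vector under $\xi_b$, and put $\phi_b=u\,q_b\cdot V(n+q_b/2)$. Then

$$[I,\xi_b]=\xi_b\phi_b,\qquad[\phi_b,\xi_{b'}]=\kappa_{bb'}1_b\xi_{b'},\qquad\kappa_{bb'}=u\,q_b\cdot Vq_{b'}. \tag{4}$$

The symbol $1_b$ is the identity operator, kept as a marker of the bond. Let $r_{bb'}$ be one plus the distance between bond centers. Equation (3) gives

$$|\kappa_{bb'}|\le Ck(r_{bb'}),\qquad\|\phi_b\|\le C\ln(2+\min(d,L))\le C\ln(1/\varepsilon).$$

**Expansion in words**

A *word* $w$ is an ordered product of letters $\xi_b$ (hops), $\phi_b$ and $1_b$, subject to two rules:

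1. Every letter lies on the bond of some hop of the word.
2. If all letters are hops, their bonds form a connected set.

Only lengths up to $N+1$ occur. Let $q(w)$ be the sum of $q_b$ over the hops, so that $[n_y,w]=q_y(w)w$. Define

$$\Theta(w)=\sum_{\text{trees}}\ \prod_{\text{edges }(b,b')}k(r_{bb'}),$$

where the trees span the letters of $w$. Summing over leaves one at a time gives

$$\sum_{w\text{ with a letter on }b}\Theta(w)^s\le C_s\qquad(2/3<s\le1). \tag{5}$$

Let $F>0$ be a function of the hops of a word that does not decrease when hops are added. We write $A\in\mathcal W_j(F)$ if $A=\sum a_ww$, with words of length $j$ and $|a_w|\le CF(w)\Theta(w)$.

Commutators are expanded by the Leibniz rule and Eq. (4). The commutator of two hops is written as $\xi_b\xi_{b'}-\xi_{b'}\xi_b$ if they share a site, and vanishes otherwise. Both rules for words are preserved. Each resulting word arises in boundedly many ways, and each elementary commutator supplies an edge joining the two trees. Hence

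$$[\mathcal W_j(F),\mathcal W_{j'}(F')]\subset\mathcal W_{j+j'}(FF'),\qquad[I,\mathcal W_j(F)]\subset\mathcal W_{j+1}(F). \tag{6}$$

For a given expansion put $|A|=\sum|a_w|$. If $B\in\mathcal W_j(F)$, Eq. (5) and the summability of $k$ give

$$|[B,A]|\le C(\sup F)|A|,\qquad|[B,n_x]|\le C\sup F,\qquad|[I,A]|\le C|A|. \tag{7}$$

The bound on $\phi_b$ gives

$$\|A\|\le C\ln^{N+1}(1/\varepsilon)\,|A|. \tag{8}$$

**Normal form**

We use the standard elimination of nonresonant terms, as in refs. [8–10]. Call an integer vector $q$ *$\Gamma$-resonant* if $|q\cdot h|\le\Gamma\|q\|_\infty$. For $q\ne0$ this has probability at most $2\Gamma$. A word is resonant if $q(w)$ is.

Given a formal series $H_0+\sum\varepsilon^jP_j$, with $\Gamma$ held fixed, we construct $S=\sum\varepsilon^jS_j$ such that

$$e^{\operatorname{ad}S}\Big(H_0+\sum\varepsilon^jP_j\Big)=H_0+\sum\varepsilon^jZ_j.$$

At order $j$ this reads $Z_j=[S_j,H_0]+G_j$. Here $G_j$ is $P_j$ plus a fixed combination of nested commutators $[S_{j_1},\dots[S_{j_l},X]\dots]$, where $X=P_{j_0}$ or $X=Z_{j_0}-G_{j_0}$, and the positive indices satisfy $j_0+\dots+j_l=j$.

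We take $Z_j$ to be the resonant part of $G_j$, with $I$ retained in $Z_1$. We take $S_j$ to be the remaining words, each divided by $q(w)\cdot h$. These operations depend only on $q$, and resonance is symmetric under $q\to-q$. Thus $Z_j$ is Hermitian and $S_j$ is anti-Hermitian.

From now on, $S_j$ and $Z_j$ refer to this construction applied to $H$ with $\Gamma=\Gamma_1$. Induction with Eq. (6) gives, apart from the term $I$,

$$G_j,Z_j\in\mathcal W_j(\Gamma_1^{1-j}),\qquad S_j\in\mathcal W_j(\Gamma_1^{-j}). \tag{9}$$

## Data availability

No experimental or numerical data were generated.

## References

[1] Abanin, D. A., Altman, E., Bloch, I. & Serbyn, M. Colloquium: Many-body localization, thermalization, and entanglement. *Rev. Mod. Phys.* **91**, 021001 (2019).

[2] Stanley, L. J., Lin, P. V., Jaroszyński, J. & Popović, D. Screening the Coulomb interaction leads to a prethermal regime in two-dimensional bad conductors. arXiv:2110.11473.

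[3] Burin, A. L. Energy delocalization in strongly disordered systems induced by the long-range many-body interaction. arXiv:cond-mat/0611387.

[4] Yao, N. Y. et al. Many-body localization in dipolar systems. *Phys. Rev. Lett.* **113**, 243002 (2014).

[5] Gutman, D. B. et al. Energy transport in the Anderson insulator. arXiv:1512.06705.

[6] Nandkishore, R. & Gopalakrishnan, S. Lifetimes of local excitations in disordered dipolar quantum systems. arXiv:2102.01705.

[7] Gopalakrishnan, S. & Huse, D. A. Instability of many-body localized systems as a phase transition in a nonstandard thermodynamic limit. *Phys. Rev. B* **99**, 134305 (2019).

[8] De Roeck, W. & Huveneers, F. Asymptotic quantum many-body localization from thermal disorder. arXiv:1308.6263.

[9] De Roeck, W., Huveneers, F., Meeus, B. & Prośniak, O. A. Rigorous and simple results on very slow thermalization, or quasi-localization, of the disordered quantum chain. arXiv:2308.08462.

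[10] McDonough, B. T., Lemm, M. & Lucas, A. Non-perturbatively slow spread of quantum correlations in non-resonant systems. arXiv:2510.11831.

[11] Machado, F., Else, D. V., Kahanamoku-Meyer, G. D., Nayak, C. & Yao, N. Y. Long-range prethermal phases of nonequilibrium matter. arXiv:1908.07530.

[12] Gornyi, I. V., Mirlin, A. D., Polyakov, D. G. & Burin, A. L. Spectral diffusion and scaling of many-body delocalization transitions. arXiv:1611.02681.

[13] Combes, J. M., Hislop, P. D. & Mourre, E. Spectral averaging, perturbation of singular spectra, and localization. *Trans. Amer. Math. Soc.* **348**, 4883 (1996).

[14] Rademacher, H. *Math. Ann.* **87**, 112 (1922); Menchoff, D. *Fund. Math.* **4**, 82 (1923).

# Supplementary Information

## Supplementary Note 1

**An almost conserved local charge**

Put $v=\varepsilon^{-8\delta}/\tau$ and $H_\lambda=H+\lambda n_x$.

**Proposition.** *Typically there is a number-conserving operator $Q(\lambda)$, analytic for $|\lambda|\le\Gamma_2/2$ and Hermitian for real $\lambda$, such that*

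$$|Q-n_x|\le C\varepsilon^{1-\delta},\qquad\|Q-n_x\|\le\varepsilon^{1-2\delta},\qquad\|[H_\lambda,Q]\|\le v. \tag{10}$$

*Proof.* We first take $\lambda=0$. Call a word *active* if $q_x(w)\ne0$.

a) *First elimination.* With probability $1-C\Gamma_1$, no active word of length at most three with connected hops is $\Gamma_1$-resonant. Assume this event. Every word of length one or two has connected hops, so $Z_1$ and $Z_2$ contain no active words.

b) *Second elimination.* Apply the normal form again, with $P_j=Z_j$ and $\Gamma=\Gamma_2$, to obtain $S'_j,G'_j,Z'_j$.

Let $\Delta(w)$ be the minimum of $\Gamma_1$ and all $|q'\cdot h|$, where $q'$ is a sum over a subset of the hops of $w$ and is not $\Gamma_2$-resonant. Then $\Gamma_2\le\Delta\le\Gamma_1$, and $\Delta$ cannot increase when hops are added. Equation (6) gives $G'_j\in\mathcal W_j(\Delta^{1-j})$, apart from $I$, and $S'_j\in\mathcal W_j(\Delta^{-j})$.

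The active parts vanish for $j\le2$. For $j\ge3$ they obey

$$G_j'^{\,\rm act},\,Z_j'^{\,\rm act}\in\mathcal W_j(\Gamma_1^{-2}\Delta^{3-j}),\qquad S_j'^{\,\rm act}\in\mathcal W_j(\Gamma_1^{-2}\Delta^{2-j}). \tag{11}$$

Indeed, the input $Z_j$ satisfies the first bound by Eq. (9). An active nested commutator contains at least one active factor. By induction, that factor improves the general bound by $(\Delta/\Gamma_1)^2$.

c) *Third order.* By a), an active word in $Z'_3$ consists of a hop $b$ touching $x$, a second hop $b'$, and one more letter on one of these bonds. Thus $\Theta(w)\le Ck(r_{bb'})$.

Put $R_-=\varepsilon^{-1/2+\delta}$. The probability that some active pair with $r_{bb'}\le R_-$ is $\Gamma_2$-resonant is at most $C\Gamma_2R_-^2=C\varepsilon^\delta$. The sum of $k(r_{bb'})$ over more distant resonant pairs has mean at most $C\Gamma_2R_-^2k(R_-)$. By Markov's inequality it is typically at most $k(R_-)$. Therefore

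$$\varepsilon^3|[Z'_3,n_x]|\le C\varepsilon^{3-2\delta}k(R_-)\le C\varepsilon^{-7\delta}/\tau. \tag{12}$$

d) *Higher orders.* Let $X$ be the sum of $\Theta(w)/\Delta(w)$ over active $\Gamma_2$-resonant words of lengths $4,\dots,N$. Choose $1/s=3/2-\delta$.

A nonresonant vector $q'$ cannot be parallel to a resonant $q\ne0$. For nonparallel integer vectors, $(q\cdot h,q'\cdot h)$ has joint density at most one, because some $2\times2$ minor is a nonzero integer. The range of these variables is bounded and $s<1$. Hence, for each active word,

$$\mathbb E\big[\mathbf 1_{w\text{ resonant}}\,\Delta(w)^{-s}\big]\le C\Gamma_2\Gamma_1^{-s}.$$

Subadditivity of the $s$th power and Eq. (5) give $\mathbb EX^s\le C\Gamma_2\Gamma_1^{-s}$. So, typically,

$$X\le\Gamma_1^{-1}\varepsilon^{(1-2\delta)/s}\le\varepsilon^{3/2-5\delta}.$$

Since $\varepsilon/\Delta\le1$, Eq. (11) yields

$$\sum_{j=4}^N\varepsilon^j|[Z'_j,n_x]|\le C\varepsilon^{4-2\delta}X\le C\varepsilon^{11/2-7\delta}\le C\varepsilon^{-7\delta}/\tau. \tag{13}$$

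e) *Truncation.* Write the formal series $e^{-\operatorname{ad}S}e^{-\operatorname{ad}S'}n_x$ as $\sum\varepsilon^jQ_j$, and let $Q$ be its truncation at order $N$. Comparing coefficients gives the exact identity

$$[H,Q]=\Big\{e^{-\operatorname{ad}S}e^{-\operatorname{ad}S'}\sum_j\varepsilon^j[Z'_j,n_x]\Big\}_{\text{order}\le N}+\varepsilon^{N+1}[P,Q_N].$$

By Eq. (7), each commutator with $\varepsilon^jS_j$ or $\varepsilon^jS'_j$ multiplies $|\cdot|$ by at most $C\varepsilon^{\delta j}$. In this norm the first term is at most $C\varepsilon^{-7\delta}/\tau$, by Eqs. (12) and (13). The second is at most $C\varepsilon^{1+\delta N}\le C\varepsilon^8$.

Every term of $Q-n_x$ has an innermost commutator $\varepsilon^j[S_j,n_x]$ or $\varepsilon^j[S'_j,n_x]$. These are bounded by $C\varepsilon^{1-\delta}$ and $C\varepsilon^{2-2\delta}$, by Eqs. (9) and (11). Equation (8) now gives Eq. (10).

f) *Dependence on $\lambda$.* Keep the resonant sets fixed at their values for $\lambda=0$, and replace each denominator by $q\cdot h+q_x\lambda$. Its modulus is at least $|q\cdot h|/2$. The identities and bounds above therefore hold for $H_\lambda$, and $Q$ is analytic. ∎

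*Proof of Theorem 1a.* Equation (10) gives $\|n_x(t)-n_x\|\le2\varepsilon^{1-2\delta}+v|t|$. ∎

*Proof of Theorem 3.* Write the generator as $\mathcal L=i[H,\cdot]+\mathcal D/\tau_{\rm b}$, so that $\mathcal Dn_x=-(n_x-mf_x)$. The dissipator at a site annihilates even operators supported elsewhere.

Expanding each $\phi_b$ turns a word of $Q-n_x$ into even monomials on at most $2N$ sites, with total coefficient at most $C\ln^N(1/\varepsilon)$. Thus $\|\mathcal D(Q-n_x)\|\le\varepsilon^{1-2\delta}$, and

$$\|(\mathcal L+1/\tau_{\rm b})(Q-mf_x)\|\le v+2\varepsilon^{1-2\delta}/\tau_{\rm b}.$$

Since $e^{t\mathcal L}$ is a contraction, integration bounds the left side of Theorem 3 by $4\varepsilon^{1-2\delta}+v\tau_{\rm b}$. ∎

## Supplementary Note 2

**A state that saturates the bound**

We prove Theorem 1b by tuning a two-electron transition with a few spectator electrons. Such interaction-induced shifts also underlie spectral diffusion [12]. Put $x=0$ and $e=(1,0)$. We work with at most $2+\lceil30/\delta\rceil$ electrons, all of one flavor.

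a) *Effective Hamiltonian.* A word of length $j$ annihilates a configuration unless all its letters lie within distance $j$ of electrons. Only boundedly many words therefore act on each configuration, and each $\phi_b$ is bounded by a constant. Equation (9) bounds the column sums of $S_j$ by $C\Gamma_1^{-j}$. By anti-Hermiticity, its norm has the same bound.

Truncate $S$ at order $N$. Then $\|e^S-1\|\le C\varepsilon^{1-\delta}$. Cauchy's estimate in the expansion parameter, on a circle of radius $\Gamma_1$, gives

$$\|e^SHe^{-S}-H_{\rm eff}\|\le C(\varepsilon/\Gamma_1)^{N+1}\le\varepsilon^8,\qquad H_{\rm eff}=H_0+\sum_{j\le N}\varepsilon^jZ_j. \tag{14}$$

b) *Choice of a partner.* Let $b=(0\to e)$ and $\omega_b=q_b\cdot h$. Typically $3\Gamma_1\le|\omega_b|\le1-\varepsilon^{\delta/2}$.

Put $R=\varepsilon^{-1/2-\delta}$ and fix a small constant $\theta\le1/4$. Consider the bonds $b'=(y\to y+e)$ with $y\in10N\mathbb Z^2$, $|y_1|\le\theta R$ and $R\le y_2\le2R$. Their frequencies are independent, with density $1-|\omega|$. Each satisfies

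$$|\omega_b+\omega_{b'}|\le\varepsilon^{1+\delta}$$

with probability at least $\varepsilon^{1+3\delta/2}$. There are at least $c\varepsilon^{-1-2\delta}$ candidates, so typically one succeeds. Choose the first in a fixed order. So far we have inspected only the potentials at the ends of $b$ and of the candidates.

Let $A$ have electrons at $0$ and $y$, and let $B$ have them at $e$ and $y+e$. Spectators will be added to both configurations. Call the pair *isolated* if every other configuration within $N$ hops of $A$ or $B$ has an $H_0$ energy more than $2\Gamma_1$ from that of $A$. In that case $H_{\rm eff}$ leaves the span of $A$ and $B$ invariant.

The two configurations in which only one of the hops $b,b'$ has occurred satisfy this condition. Each of the boundedly many others involves an uninspected potential. Isolation therefore fails with conditional probability at most $C\Gamma_1$.

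Define the detuning

$$\mu=\langle B|H_{\rm eff}|B\rangle-\langle A|H_{\rm eff}|A\rangle.$$

It depends only on potentials within distance $N+1$ of the electrons. Initially $I(A)=I(B)$, so $|\mu|\le\varepsilon^{1+\delta}+C\varepsilon^{2-\delta}\le2\varepsilon^{1+\delta}$.

c) *Effect of a spectator.* Add an electron at $z=\pm re$, with $r\gg N$, at distance at least $r/2$ from the others. Then

$$\mu\to\mu+\varepsilon uf(z)+O(\varepsilon^{2-\delta}g(r)), \tag{15}$$

where

$$f(z)=[V(z-e)-V(z)]+[V(z-y-e)-V(z-y)].$$

The term $\varepsilon uf$ is the exact first-order change. The words of higher order fall into three classes.

- If all letters are near the old electrons, the spectator changes each $\phi$ by $O(g(r))$.
- If all letters are near $z$, the values of each $\phi$ for $A$ and $B$ differ by $O(g(r))$.
- If there are letters in both places, then $\Theta\le Ck(r)\le Cg(r)$.

Equation (9) then gives the error in Eq. (15).

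We also need, for $r\ge2$,

$$\pm f(\pm re)\asymp g(r),\qquad|f(\pm(r+1)e)-f(\pm re)|\le Cg(r)/r. \tag{16}$$

The upper bounds follow from Eq. (3) and $|z-y|\ge\max(R,r/2)$. The first bracket in $f$ has the stated sign and size. The second has the same sign if $r\ge\theta R+1$. Otherwise its modulus is at most $Cg(R)\le C\theta^2g(r)$. Choosing $\theta$ small proves the lower bound.

d) *Tuning.* While $|\mu|>\varepsilon^7$, choose the side on which $f$ has the sign opposite to $\mu$. Place a spectator at the largest integer $r$ with $\varepsilon u|f|\ge|\mu|$. By Eq. (16), $\varepsilon g(r)\asymp|\mu|$, so $c\varepsilon^{-\delta/4}\le r\le C\varepsilon^{-3}$. The new detuning obeys

$$|\mu_{\rm new}|\le C(r^{-1}+\varepsilon^{1-\delta})|\mu|\le\varepsilon^{\delta/5}|\mu|.$$

Since $g(2r)\ge g(r)/16$, successive radii more than double. This supplies the separation assumed in c). After at most $\lceil30/\delta\rceil$ steps, $|\mu|\le\varepsilon^7$.

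Each position is chosen before the potentials near it are inspected. Configurations in which the new spectator has not moved keep their earlier $H_0$ energy differences. The others involve a fresh potential. Each step therefore destroys isolation with conditional probability at most $C\Gamma_1$, and the final pair is typically isolated.

e) *Transition amplitude.* Let $\nu=\langle B|H_{\rm eff}|A\rangle$. Words with connected hops do not contribute. The leading term is thus of third order and contains $\xi_b$, $\xi_{b'}$ and one factor of $I$.

Keep only such contributions and put $X=-\xi_b-\xi_{b'}$. The relevant parts of the generators are

$$S_1=-\sum_{a=b,b'}\frac{\xi_a}{\omega_a},\qquad S_2=\sum_{a=b,b'}\frac{\xi_a\phi_a}{\omega_a^2}.$$

They satisfy $[S_1,H_0]=-X$ and $[S_2,H_0]=-[S_1,I]$. The relevant part of $G_3$ is

$$[S_2,X]+\tfrac12\big([S_1,[S_2,H_0]]+[S_2,[S_1,H_0]]+[S_1,[S_1,I]]\big)=\tfrac12[S_2,X].$$

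Its coefficient of $\xi_b\xi_{b'}$ is $-\frac12\kappa_{bb'}(\omega_b^{-2}+\omega_{b'}^{-2})$, where

$$\kappa_{bb'}=u[2V(y)-V(y+e)-V(y-e)].$$

By Eq. (3), $-\partial_1^2V\ge(|V'|/r)(1-5y_1^2/r^2)$ at $r=|y|$. Hence $\kappa_{bb'}\ge ck(R)$.

Every higher-order word that contributes has hops at both $0$ and $y$. Each of its trees has an edge of length at least $R/2N$, so $\Theta\le Ck(R)$. Since $|\omega_a|\le1$,

$$|\nu|\ge(c\varepsilon^3-C\varepsilon^{4-3\delta})k(R)\ge c\varepsilon^{5\delta}/\tau.$$

Take $t_*=\pi/(2|\nu|)$, which is at most $\min(\varepsilon^{-\eta}\tau,\varepsilon^{-6})$. At zero detuning, the two-level dynamics takes $A$ to $B$ in this time. The actual detuning, Eq. (14) and the rotation $e^S$ change the final state by at most $C\varepsilon^{1-\delta}$. Since $n_0=0$ in $B$, we obtain $\langle n_0(t_*)\rangle\le C\varepsilon^{2-2\delta}\le\varepsilon$.

f) *Distant electrons.* Let $d\le\varepsilon^{-p}$, and add any configuration beyond the radius $\ell=d^2\varepsilon^{-8}$. Let $H'$ omit all terms coupling the disk $|z|\le\varepsilon^{-7}$ to its exterior. Steps a)–e) apply inside the disk.

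The operator $\mathcal N_z=\sum_ye^{-|y-z|}n_y$ satisfies $\pm i[H',\mathcal N_z]\le C\varepsilon\mathcal N_z$. By Grönwall's inequality, under $H'$,

$$\langle n_z(t)\rangle\le e^{-1/\varepsilon}\qquad\text{for }t\le\varepsilon^{-6},\quad\varepsilon^{-7}/2\le|z|\le\ell/2.$$

The polynomially many omitted terms involving an exterior site of this annulus thus act with exponentially small norm. The other omitted terms couple the boundedly many inner electrons to sites beyond $\ell/2$. Since $V\le2d^2/r^3$, their total norm is at most $Cd^2/\ell=C\varepsilon^8$. By Duhamel's formula, restoring $H$ changes the state at $t_*$ by at most $C\varepsilon^2$. ∎

## Supplementary Note 3

**A golden-rule bound for the exact dynamics**

We prove Theorem 2 by combining spectral averaging, in the spirit of ref. [13], with a dyadic decomposition of Rademacher–Menshov type [14]. Fix a disorder realization for which the Proposition holds, and work at fixed electron number. Put

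$$\gamma=\frac{\min(\varepsilon,T)}{4(m+1)},\qquad\Omega=\frac{v^2}{\gamma}.$$

An overbar denotes the average over $\lambda\in[-\gamma,\gamma]$ with weight $\frac3{4\gamma}(1-\lambda^2/\gamma^2)$.

a) *Rotated frame.* Let $\pi_l$ project onto $n_x=l$. Let $\Pi_l(\lambda)$ be the Riesz projection of $Q(\lambda)$ for the circle of radius $1/2$ about $l$. Equation (10) gives $\|\Pi_l-\pi_l\|\le C\varepsilon^{1-2\delta}$ and $\|[H_\lambda,\Pi_l]\|\le Cv$. The operator

$$\mathcal U=\Big(\sum_l\Pi_l\pi_l\Big)\Big(\sum_l\pi_l\Pi_l\pi_l\Big)^{-1/2}$$

is analytic, is unitary for real $\lambda$, and satisfies $\mathcal U\pi_l=\Pi_l\mathcal U$. Expanding the square root and using $\|[H_\lambda,\pi_l]\|\le C\varepsilon$ gives

$$\|\mathcal U-1\|\le C\varepsilon^{1-2\delta},\qquad\|[H_\lambda,\mathcal U]\|\le C\varepsilon.$$

Write $\tilde H=\mathcal U^{-1}H_\lambda\mathcal U=K+Y$, with $K=\sum_l\pi_l\tilde H\pi_l$. Then $\|Y\|\le Cv$, and $K=\sum_l\pi_lH\pi_l+\lambda n_x+O(\varepsilon)$ for $|\lambda|\le\Gamma_2/2$. Cauchy's estimate yields

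$$\|\partial_\lambda K-n_x\|\le C\varepsilon^\delta\le1/4\qquad(|\lambda|\le\gamma). \tag{17}$$

Let $\rho$ and $\tilde\rho$ be the normalized Gibbs operators of $K$ and $\tilde H$. For Hermitian $A$ and arbitrary $B$, the Dyson series and Hölder's inequality give

$$\|e^{A+B}-e^A\|_a\le(e^{\|B\|}-1)\|e^A\|_a$$

in the Schatten norms $a=1,2$. Since $\|K(\lambda)-K(0)\|\le T/4$, it follows that $\|\rho(\lambda)\|_1\le2$ for complex $|\lambda|\le\gamma$. For real $\lambda$ it also follows that

$$\|\rho^{1/2}-\tilde\rho^{1/2}\|_2\le Cv/T\le Cv/\gamma. \tag{18}$$

Define $\|A\|_\rho^2=\overline{\operatorname{tr}(\rho A^\dagger A)}$.

b) *First-order estimate.* Let $Y(s)=e^{iKs}Ye^{-iKs}$. The correlation $\operatorname{tr}(\rho YY(s))$ is the sum, over $l\ne l'$, of the analytic functions $\operatorname{tr}(\rho Y\pi_lY(s)\pi_{l'})$. Put $\lambda_2=\operatorname{Im}\lambda$. Equation (17) gives

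$$\|\pi_le^{iKs}\|\le\exp\big(-l\lambda_2s+|\lambda_2s|/4\big).$$

Each term is therefore at most $Cv^2e^{-|\lambda_2s|/2}$ in the half-disk where $(l-l')\lambda_2s\ge0$.

Deform its $\lambda$ integral to the corresponding semicircle $\lambda=\gamma e^{i\vartheta}$. There the weight has modulus $3|\sin\vartheta|/(2\gamma)$, so

$$\big|\overline{\operatorname{tr}(\rho YY(s))}\big|\le Cv^2(1+\gamma|s|)^{-2}.$$

Since $\rho$ commutes with $K$, integration over both times gives

$$\Big\|\int_s^{s+\ell}Y(s')\,ds'\Big\|_\rho\le C\sqrt{\Omega\ell}. \tag{19}$$

c) *All orders.* For real $\lambda$, put $U(t)=e^{i\tilde Ht}e^{-iKt}$ and $\psi(t)=\|U(t)-1\|_\rho$. We have $\dot U=iUY(t)$ and $\operatorname{tr}\rho Y=0$. Unitarity then gives

$$\psi(t)^2\le2\Big|\int_0^t\overline{\operatorname{tr}\big(\rho\,(U(s)-1)Y(s)\big)}\,ds\Big|. \tag{20}$$

The increments are $U(s+\ell)-U(s)=e^{i\tilde Hs}(U(\ell)-1)e^{-iKs}$. To bound their adjoints, replace $\rho^{1/2}$ by $\tilde\rho^{1/2}$, which commutes with $\tilde H$. Then use that $U(\ell)-1$ is normal, and change back to $\rho^{1/2}$. Equation (18) gives

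$$\|(U(s+\ell)-U(s))^\dagger\|_\rho\le\psi(\ell)+Cv/\gamma. \tag{21}$$

Suppose that $t\ge1/\gamma$. Let $\ell_j=2^{-j}t$, and let $j_0$ be the first index with $\ell_{j_0}\le1/\gamma$. Then $v/\gamma\le\sqrt{2\Omega\ell_j}$ for $j\le j_0$. Define

$$M=\max_{0\le j\le j_0}\frac{\psi(\ell_j)}{\sqrt{\Omega\ell_j}}.$$

Bisect $[0,t]$ a total of $j_0$ times and telescope $U(s)-1$. At each level where $s$ lies in a right half, the sum contains the increment over the matching left half. The remaining increment, inside the finest interval, has operator norm at most $Cv/\gamma$. It contributes at most $C\Omega t$ to Eq. (20).

At level $j$ there are $2^{j-1}$ terms. Each is an increment of $U$ over a left half multiplied by the integral of $Y$ over the right half. By the Cauchy–Schwarz inequality and Eqs. (19) and (21), each is at most $C(M+1)\Omega\ell_j$. Consequently,

$$\psi(t)^2\le C\Omega t\,[1+j_0(M+1)].$$

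The same argument applies with any $\ell_j$ in place of $t$. Thus $M^2\le C[1+j_0(M+1)]$, which implies $M\le C(1+j_0)$ and

$$\psi(t)^2\le C\Omega t\ln^2(2+\gamma t). \tag{22}$$

d) *Return to the occupation.* Both $K$ and $\rho$ commute with $n_x$. Hence

$$\|e^{i\tilde Ht}n_xe^{-i\tilde Ht}-n_x\|_\rho=\|Un_xU^\dagger-n_x\|_\rho\le2m\psi(t).$$

We now undo $\mathcal U$ and use Eqs. (18) and (22). For the dynamics and Gibbs state of $H_\lambda$, this gives

$$\overline{\langle(n_x(t)-n_x)^2\rangle_T}\le C\varepsilon^{2-4\delta}+C\Omega t\ln^2(2+\gamma t). \tag{23}$$

For $t\le1/\gamma$, Eq. (23) follows directly from Eq. (10), because $v^2t^2\le\Omega t$. Negative times follow by stationarity.

In the time range of Theorem 2, $\Omega t\le C\varepsilon^{\eta-16\delta}=C\varepsilon^{4\delta}$, and the logarithm is at most $C\ln(1/\varepsilon)$. The excluded disorder realizations contribute at most $C\varepsilon^\delta$ to the average. Finally, shifting the uniform variable $h_x$ by $\lambda$ changes the mean of a function with values in $[0,m^2]$ by at most $m^2\gamma$. Averaging Eq. (23) over the disorder therefore proves Theorem 2. ∎
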